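\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\MMS}{\text{MMS}}

\title{Maximin-Aware Allocations without Envy Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chan, Chen, Li and Wu showed how to compute, in polynomial time, an allocation of indivisible goods that is EF1 and $\frac12$-EFX for subadditive valuations, and that gives each agent either $\frac12$-MMA or exact MMAX for additive valuations. Their proof and its later simplifications rest on envy-cycle elimination. We give a self-contained proof with no envy graph, no cycles and no matchings. The bundles stand in a row, agents swap only with the bundle at its right end, and one invariant yields all the guarantees. The same proof shows that one designated agent can be made envy-free, without being consulted until the bundles are final.
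\end{abstract}

\section{Introduction}

When indivisible goods are divided among agents, some envy may be unavoidable, so one asks for relaxed guarantees. Envy-freeness up to one good (EF1) and up to any good (EFX) compare an agent's bundle with each of the others. Maximin-awareness (MMA) and its relaxation MMAX, introduced by Chan, Chen, Li and Wu~\cite{CCLW}, suit an agent who sees only her own bundle. The main algorithmic result of that paper \cite[Theorem~6.1]{CCLW} obtains both kinds of guarantee from one polynomial-time algorithm.

That algorithm alternates maximum weight matchings with the envy-cycle elimination of Lipton et al.~\cite{LMMS}. It is now known that the matchings can be dropped. The simplest proof we know lets each agent pick one good and then runs envy-cycle elimination; see \cite[Section~3.1]{FMNP}, and \cite{survey} for additive valuations. This still requires forming the envy graph, showing that it has a source or a cycle, and rotating bundles along cycles until a source appears.

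\emph{Can the theorem be proved without the envy graph?}

\paragraph{Our Contributions.}
We show that it can. Theorem~\ref{thm:main} gives all the guarantees of \cite[Theorem~6.1]{CCLW}, and its proof invokes no earlier result. The argument by envy cycles is already short, so the gain lies mainly in the tools required. The graph, the source-or-cycle argument and the repeated rotations are replaced by swaps of two bundles and a single left-to-right pass at the end.

The simpler procedure also gives more. One agent, named in advance, envies nobody, and her valuation plays no part in forming the bundles. Moreover, the algorithm runs in $O(nm)$ time for $n$ agents and $m\ge n$ goods when its main step is written as two nested for-loops.

\paragraph{Our Approaches.}
Envy cycles serve only to produce an unenvied bundle. We instead let agent $n$ wait, so that one bundle has no owner. Anyone who envies this spare bundle can simply take it and leave her own in its place. The cost is that agent $n$ must be served at the end, and she may want a bundle that has an owner. To prepare for this, we keep the bundles in a row and move each abandoned bundle to the right end. Every owner then has an acceptable bundle somewhere to her right, to which she can move if she is displaced.

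\paragraph{Other Related Works.}
Several ingredients are borrowed. Adding each good to an unenvied bundle is the idea of Lipton et al.~\cite{LMMS}. The factor $\frac12$, obtained by splitting a bundle into one good and the rest, goes back to Plaut and Roughgarden~\cite{PR}, and it is used in \cite{CCLW} as it is here. An opening round of picks appears in \cite{AMN,FMNP}. Exchanges with unallocated goods are central to Chaudhury et al.~\cite{CKMS}. Our counting argument for MMA, which replaces the truncation of values in \cite{CCLW}, is the familiar proof that deleting one agent and one good does not lower a maximin share~\cite{BL,AMNS}.

The closest work to our construction is that of Arunachaleswaran, Barman and Rathi~\cite{ABR}. They compute a partition from $n-1$ valuations that admits an EF1 assignment whichever bundle the last, \emph{secretive}, agent takes. Letting one agent wait, and keeping alternative bundles available for the others, are ideas we owe to that setting. Their algorithm finds the bundle that receives each good through a result on rent division. What we add is the row and its invariant, which make the spare bundle a valid choice every time.

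Suksompong~\cite{Suk} recently implemented envy-cycle elimination in $O(nm)$ time, using a stack and a list of envious agents for each bundle. Our running time matches his. For additive valuations, EFX factors better than $\frac12$ are known~\cite{AMN,Pra}. For subadditive valuations, no factor above $2^{-1/6}$ can be guaranteed~\cite{MS}.

\paragraph{Organization.}
Section~\ref{sec:def} fixes the definitions, Section~\ref{sec:alg} contains the algorithm and the proof, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries and Definitions}\label{sec:def}

Let $N=\{1,\dots,n\}$, with $n\ge2$, be the agents, and let $M$ be a set of $m$ goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$, accessed by value queries. Throughout, $v_i(\emptyset)=0$ and $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. We write $v_i(g)$ for $v_i(\{g\})$. A valuation $v$ is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$, and \emph{additive} if $v(S)=\sum_{g\in S}v(g)$ for all $S$. The word \emph{prefers} always means strictly prefers, and ties between favorites are broken arbitrarily.

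An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$, and we put $A_{-i}=M\setminus A_i$. Partitions may have empty parts. Let $\MMS_i(S,k)$ be the maximum, over all partitions of $S$ into $k$ parts, of agent $i$'s value for the worst part.

\begin{definition}[EF1 and EFX]
An allocation $A$ is EF1 if, for all $i,j$ with $A_j\ne\emptyset$, some $e\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{e\})$. It is $\alpha$-EFX if $v_i(A_i)\ge\alpha\cdot v_i(A_j\setminus\{e\})$ for all $i,j$ and all $e\in A_j$.
\end{definition}

\begin{definition}[MMA and MMAX \cite{CCLW}]
An allocation $A$ is $\alpha$-MMA for agent $i$ if $v_i(A_i)\ge\alpha\cdot\MMS_i(A_{-i},n-1)$. It is MMAX for agent $i$ if $v_i(A_i)\ge\MMS_i(A_{-i}\setminus\{e\},n-1)$ for all $e\in A_{-i}$.
\end{definition}

\section{Computing Allocations Efficiently}\label{sec:alg}

\paragraph{Outline of Algorithm.}
We keep $n$ bundles in a row. Until the final step, each of the agents $1,\dots,n-1$ owns one of them. The rightmost bundle has no owner and is called the \emph{spare}.

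\begin{algorithm}[H]
\caption{The Row Algorithm}\label{alg:row}
\begin{enumerate}
\item Start with $n$ empty bundles. For $i=1,\dots,n-1$, agent $i$ becomes the owner of the $i$-th bundle and puts in it her favorite remaining good, if any is left.
\item For each remaining good $g$:
\begin{enumerate}
\item While some agent $i<n$ prefers the spare to her own bundle, she \emph{swaps}: she takes the spare, and her old bundle is moved to the right end of the row as the new spare.
\item Add $g$ to the spare.
\end{enumerate}
\item Agent $n$ takes her favorite bundle. Whenever an agent's bundle is taken, she takes her favorite among the bundles to its right. The row is not reordered in this step.
\end{enumerate}
\end{algorithm}

\begin{example}
Three agents have additive values $(4,1,3,2,1)$, $(1,4,2,2,1)$ and $(1,6,1,1,1)$ for goods $a,b,c,d,e$. With subscripts marking owners, the row evolves as follows:
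\[
\{a\}_1\,\{b\}_2\,\emptyset
\;\xrightarrow{\text{add }c,\,d}\;
\{a\}_1\,\{b\}_2\,\{c,d\}
\;\xrightarrow{1\text{ swaps}}\;
\{b\}_2\,\{c,d\}_1\,\{a\}.
\]
Then $e$ joins $\{a\}$. In Step~3, agent 3 takes $\{b\}$, agent 2 moves to $\{c,d\}$, and agent 1 moves to $\{a,e\}$.
\end{example}

\begin{lemma}\label{lem:split}
Algorithm~\ref{alg:row} returns an allocation $A$ in polynomial time. Every bundle $A_j$ with at least two goods contains a good $g$ such that
\begin{equation}\label{eq:split}
v_i(A_i)\ge\max\{v_i(A_j\setminus\{g\}),\,v_i(g)\}\qquad\text{for all } i\in N.
\end{equation}
\end{lemma}

\begin{proof}
During one execution of Step~2(a) the contents of the bundles are fixed, and each swap improves the agent who makes it, so there are fewer than $n^2$ swaps. In Step~3 the successive picks move strictly to the right, so they end with the spare, and each agent is left with exactly one bundle. This proves the first statement.

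Let $|A_j|\ge2$, and let $g$ be the last good put into this bundle. It was added in Step~2, since Step~1 gives each bundle at most one good. Fix an agent $i$, and call a bundle \emph{acceptable} if her value for it is at least the right-hand side of~\eqref{eq:split}. By monotonicity, $A_j$ is acceptable. This settles $i=n$, who takes her favorite bundle. For $i<n$ we show that, from the addition of $g$ to the end of Step~2,
\begin{equation}\tag{$*$}
\text{\emph{agent $i$'s bundle is acceptable, and so is some bundle to its right.}}
\end{equation}
When $g$ is added, she does not prefer the spare $A_j\setminus\{g\}$ to her own bundle. Nor does she prefer $g$, which she passed over in Step~1, because swaps only improve her bundle. So her bundle is acceptable, and $A_j$ now stands to its right.

Each later operation preserves $(*)$. Adding a good lowers no value. A swap by another agent moves a bundle to the right end, so whatever was to the right of $i$'s bundle stays to its right. A swap by $i$ gives her a better bundle and places her old, acceptable one to its right.

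In Step~3, agent $i$ either keeps her bundle or takes her favorite one to its right. By $(*)$, she ends with an acceptable bundle.
\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:row} runs in polynomial time, and its output $A$ has the following properties.
\begin{enumerate}
\item[(1)] It is EF1, and if the valuations are subadditive it is also $\frac12$-EFX.
\item[(2)] If the valuations are additive, then for each agent it is $\frac12$-MMA or MMAX.
\end{enumerate}
\end{theorem}

\begin{proof}
The running time is given by Lemma~\ref{lem:split}. Fix an agent $i$.

(1) Bundles with at most one good satisfy both conditions trivially. If $|A_j|\ge2$, then \eqref{eq:split} contains the EF1 inequality, and with subadditivity it gives
\begin{equation}\label{eq:twice}
v_i(A_j)\le v_i(A_j\setminus\{g\})+v_i(g)\le 2\,v_i(A_i).
\end{equation}
By monotonicity, the same bound holds after any good is removed from $A_j$.

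(2) Suppose that exactly $k$ of the other agents' bundles have at least two goods, and let $U$ be their union. Then $A_{-i}$ has at most $n-1-k$ goods outside $U$.

If $k=0$, removing any good from $A_{-i}$ leaves at most $n-2$ goods. Every partition of these into $n-1$ parts has an empty part, so $A$ is MMAX for $i$.

If $k\ge1$, every partition of $A_{-i}$ into $n-1$ parts has $k$ parts that lie inside $U$. By additivity and~\eqref{eq:twice}, their total value is at most $v_i(U)\le 2k\,v_i(A_i)$. One of them is therefore worth at most $2\,v_i(A_i)$, so $A$ is $\frac12$-MMA for $i$.
\end{proof}

This completes the proof. The three remarks below are not needed for it.

\paragraph{Remark (a secretive agent).}
Agent $n$ envies nobody, and Steps~1 and~2 never query $v_n$. The analysis for $i<n$ does not depend on which bundle agent $n$ takes. Hence the other agents keep all their guarantees whatever she chooses. This extends the secretive EF1 theorem of~\cite{ABR} to the remaining guarantees of Theorem~\ref{thm:main}.

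\paragraph{Remark (one pass suffices).}
Step~2(a) can be carried out by offering the current spare once to each of the agents $1,\dots,n-1$, in this order. We claim that after each pass, no agent $i<n$ prefers the spare or the bundle of any of the agents $i+1,\dots,n-1$. This holds after Step~1, and adding a good changes only the spare. When $i$'s turn comes in the next pass, agents $i,\dots,n-1$ still hold their old bundles. So after her turn she prefers none of the listed bundles, and the later turns only permute them. This proves the claim.

With the row stored as a linked list and unit-cost queries, Steps~1 and~2 thus take $O(nm)$ time, and Step~3 takes $O(n^2)$.

\paragraph{Remark (the original algorithm).}
Theorem~6.1 of \cite{CCLW} is worded for a particular algorithm, and that wording also follows, since we derived (1) and (2) from~\eqref{eq:split} alone. In each round, that algorithm gives goods to unenvied agents along a matching of maximum total marginal value (of maximum size, if all these values vanish). It then rotates envy cycles until none remains. An acyclic envy graph has an unenvied agent, so there are at most $m$ rounds. Each round has fewer than $n^2$ rotations, because rotations improve their participants. No agent's value ever falls.

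A bundle gains at most one good per round, so the last good $g$ of a bundle $A_j$ with $|A_j|\ge2$ was unmatched in the first round. No agent preferred $g$ to her bundle after that first matching, since matching her to $g$ instead would have increased its weight. Also, $A_j\setminus\{g\}$ was unenvied at the start of the round in which it received $g$. These two facts give~\eqref{eq:split}.

\section{Conclusion}\label{sec:conclusion}

The guarantees of Chan, Chen, Li and Wu follow from swaps with one spare bundle and the observation that every owner has an acceptable bundle to her right. Since Lemma~\ref{lem:split} uses only monotonicity, it also proves the EF1 theorem of Lipton et al.\ without envy cycles. Many algorithms use envy-cycle elimination to complete a carefully chosen partial allocation, and it would be interesting to know which of them can use a row instead.

\end{document}
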